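\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{\bf Irreducible Abrikosov lattices for the Ginzburg--Landau equations with any number of flux quanta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Consider the Ginzburg--Landau equations
\begin{equation}\tag{GL}
-\Delta_A\Psi=\kappa^2(1-|\Psi|^2)\Psi,\qquad
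\curl^*\curl A=\im(\bar\Psi\,\nabla_A\Psi),\qquad x\in\R^2 .
\end{equation}
Here $\Psi\colon\R^2\to\C$ is the order parameter, $A\colon\R^2\to\R^2$ is the magnetic potential, $\kappa>0$ is a material constant, $\nabla_A=\nabla-iA$ and $\Delta_A=\nabla_A\cdot\nabla_A$. The observable quantities are the density $|\Psi|^2$, the magnetic field $B=\curl A$ and the current $J=\im(\bar\Psi\nabla_A\Psi)$.

A \emph{lattice solution} is a smooth solution with $\Psi\not\equiv0$ whose observables are periodic with respect to a lattice $\LL\subset\R^2$, and whose mean field $b=\av B$ is positive. The flux through a cell of $\LL$ is then $2\pi n$ for a positive integer $n$, the number of flux quanta. The \emph{shape} of $\LL$ is a number $\tau$, $\im\tau>0$, such that $\LL$ is a complex multiple of $\Z+\tau\Z$, and we call $(\tau,n)$ the \emph{type} of the solution.

Solutions with $n=1$ were found by Abrikosov \cite{Ab}. They branch off the normal state $\Psi=0$ at the upper critical field $b=\kappa^2$. Their existence was studied rigorously by Odeh \cite{Od}, Barany, Golubitsky and Turski \cite{BGT}, Tak\'a\v c \cite{Ta}, and Tzaneteas and Sigal \cite{TS}, and it is known for every shape. For weak fields, where the vortices are far apart, lattice solutions were constructed in \cite{ST}.

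For $n\ge2$ existence alone says little, because a solution with one quantum has $n$ quanta with respect to any sublattice of index $n$. Following Chenn, Smyrnelis and Sigal \cite{CSS}, we call a solution \emph{irreducible} if its observables have no common period outside $\LL$. Only these solutions are new vortex patterns. We say that irreducible solutions of type $(\tau,n)$ \emph{bifurcate from the normal state} if there is a sequence of them with $b\to\kappa^2$ and $\av{|\Psi|^2}\to0$.

Partial results for higher flux go back to Chapman \cite{Cha} and Almog \cite{Al}. The closest work to ours is \cite{CSS}, where irreducible solutions are obtained for certain lattices and certain values of $n$. The linearized problem has a kernel of complex dimension $n$, and in \cite{CSS} a point symmetry is imposed in order to bring this dimension down to one. The point group of a planar lattice has bounded order, so this device is limited to small $n$. The following problem is left open:

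\smallskip
{\sl for which shapes $\tau$ and which numbers $n$ do irreducible solutions bifurcate from the normal state?}
\smallskip

In this paper we solve it. Let us outline the argument. After rescaling, the energy is a small perturbation of a functional with a non-degenerate critical manifold, the unit sphere of the lowest Landau level. We use the perturbation scheme of Ambrosetti and Badiale \cite{AB} and factor out the constant phase, as is done for magnetic Schr\"odinger equations in \cite{CS}. This leads to a function on $\C\PP^{n-1}$ which is close to Abrikosov's quartic function $\beta$ and is invariant under a group $\Gamma\simeq\Z_n\times\Z_n$ of magnetic translations. Irreducible solutions correspond to critical points with trivial stabilizer.

The difficulty is that the critical points of $\beta$ are not known and may be degenerate, while those with non-trivial stabilizer already outnumber the Lusternik--Schnirelman bound. For odd prime $n$ a parity argument is enough. For composite $n$ we prove an alternative. If the cell is not too long, no maximum point of $\beta$ is fixed by a non-trivial translation. If it is long, the only symmetric critical points above an explicit level are $n$ ``stripes'', and two of them can be joined above that level. A mountain pass argument then gives a critical point with trivial stabilizer. Both conclusions persist under perturbation.

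We begin with the existence statement.

\begin{theorem}\label{th:1}
Let $\kappa^2\ne1/2$, let $n\ge3$ and let $\tau$ be any shape. For every small $\e>0$, {\rm(GL)} has an irreducible solution of type $(\tau,n)$ with
\[
\av{|\Psi|^2}=\e b,\qquad b=\kappa^2+O(\e).
\]
If $\kappa^2>1/2$, there is $\delta>0$ such that an irreducible solution of type $(\tau,n)$ exists for every $b\in(\kappa^2-\delta,\kappa^2)$.
\end{theorem}

The value $n=2$ is a true exception. A lattice is \emph{rhombic} if it has a basis of two vectors of equal length; the square and hexagonal lattices are examples. The complete answer is as follows.

\begin{theorem}\label{th:2}
Let $\kappa^2\neq1/2$. Irreducible solutions of type $(\tau,n)$ bifurcate from the normal state if and only if $n\ne2$ or the lattice $\Z+\tau\Z$ is rhombic.
\end{theorem}

The case $n=1$ is classical. We also claim no novelty in the cases where a point symmetry leaves a one-dimensional kernel, such as $n=3$, or $n=2$ on the hexagonal lattice. In Theorem~\ref{th:3} we count solutions: there are at least $(n-1)/2$ for every shape when $n$ is an odd prime, and at least $(1-o(1))2^{n-1}$ for sufficiently long cells. The self-dual value $\kappa^2=1/2$ is covered by known results, see Remark~\ref{rem:sd}. Our theorems concern a neighbourhood of the normal state. We do not assert that the solutions are stable, or that they depend continuously on $\e$.

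\begin{center}\textbf{Notation}\end{center}
\begin{enumerate}
\item We identify $\R^2$ with $\C$. We put $t\wedge t'=t_1t_2'-t_2t_1'$, $\curl A=\partial_1A_2-\partial_2A_1$ and $\curl^*g=(\partial_2g,-\partial_1g)$.
\item The mean value of a periodic function $g$ is $\av g$, and $\|g\|^2=\av{|g|^2}$.
\item For $0<\theta<1$ we put $\vartheta(\theta)=\sum_{r\in\Z}\theta^{r^2}$.
\item Points of a projective space are represented by unit vectors.
\item The letter $q$ always denotes a prime.
\end{enumerate}

\section{The variational setting}\label{sec:2}

Put $A_0=(-x_2,0)$ and $D=\nabla-iA_0$. The magnetic translations
\[
(T_tu)(x)=e^{it_2(x_1+t_1/2)}u(x+t),\qquad t\in\R^2,
\]
commute with $D$ and satisfy
\begin{equation}\label{eq:comm}
T_tT_{t'}=e^{\frac i2t\wedge t'}T_{t+t'}=e^{it\wedge t'}T_{t'}T_t .
\end{equation}
Given a lattice solution, we replace $(\Psi,A)(x)$ by $b^{-1/2}(\Psi,A)(b^{-1/2}x)$, so that the mean field becomes $1$. From now on $\LL$ is the rescaled lattice. Let $\mathcal A$ be the space of $\LL$-periodic $H^1$ vector fields with zero divergence and zero mean, with norm $\|\curl\alpha\|$. After a change of gauge the rescaled solution is $(\psi,A)$ with $A=A_0+\alpha$, $\alpha\in\mathcal A$, and
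\begin{equation}\label{eq:S}
-\Delta_A\psi+\kappa^2|\psi|^2\psi=\lambda\psi,\qquad
\curl^*\curl\alpha=\im(\bar\psi\nabla_A\psi),\qquad \lambda=\kappa^2/b .
\end{equation}

\begin{lemma}\label{lem:per}
Let $(\psi,\alpha)$ solve \eqref{eq:S}, with $\psi\not\equiv0$ and $\alpha\in\mathcal A$. A vector $t$ is a common period of the observables if and only if $\alpha(\cdot+t)=\alpha$ and $T_t\psi\in\C\psi$.
\end{lemma}

\begin{proof}
The condition is clearly sufficient. If $t$ is a period, then $\alpha(\cdot+t)-\alpha$ is an element of $\mathcal A$ with zero curl, so it vanishes. Hence $T_t\psi$ has the same modulus and current as $\psi$, and both functions solve the linear equation $-\Delta_A\phi+(\kappa^2|\psi|^2-\lambda)\phi=0$. Their quotient is constant on a disc where $\psi\neq0$, and unique continuation gives the claim.
\end{proof}

Let $\omega_1,\omega_2$ be a positively oriented basis of $\LL$. By the lemma, $\psi$ is an eigenfunction of $T_{\omega_1}$ and $T_{\omega_2}$, and \eqref{eq:comm} gives $\omega_1\wedge\omega_2=2\pi n$. By \eqref{eq:comm} again, a translation of the solution makes both eigenvalues equal to $1$. We therefore work in
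\[
E=\{u\in H^1_{\rm loc}(\R^2,\C):\ T_{\omega_1}u=T_{\omega_2}u=u\}.
\]
If $u\in E\setminus\{0\}$, then $T_tu\in E$ exactly when $t\in\frac1n\LL$. Thus
\[
\Gamma=\tfrac1n\LL/\LL\simeq\Z_n\times\Z_n
\]
acts on $E$ up to constant phases. The inversion $(\iota u)(x)=u(-x)$ also acts on $E$, and $\iota T_t\iota=T_{-t}$.

For $u\in E$ set $f_\e(u)=f_0(u)+\e G(\e,u)$, where
\begin{align*}
f_0(u)&=\av{|Du|^2-|u|^2}=\|(D_1+iD_2)u\|^2,\\
G(\e,u)&=\frac{\kappa^2}2\av{|u|^4}+\min_{a\in\mathcal A}\av{|\curl a|^2-2a\cdot\im(\bar uDu)+\e|a|^2|u|^2}.
\end{align*}
For $u$ in a bounded set and $|\e|$ small, the expression to be minimized is a coercive quadratic function of $a$. Its coefficients are continuous polynomials in $(\e,u)$, because $H^1\subset L^4$. So the minimizer $a(\e,u)$ is unique, and $a$ and $G$ are smooth. The functional $f_\e$ is invariant under constant phases, $\Gamma$ and $\iota$.

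\begin{lemma}\label{lem:var}
Let $\e>0$ and $\|u\|=1$. Then $u$ is a critical point of $f_\e$ on the sphere $\{\|u\|=1\}$ if and only if $\psi=\sqrt\e\,u$ solves \eqref{eq:S} for some $\alpha\in\mathcal A$ and $\lambda\in\R$. In that case $\alpha=\e a(\e,u)$.
\end{lemma}

\begin{proof}
We have $\e f_\e(u)=\mathcal E(\sqrt\e\,u)$, where
\begin{equation}\label{eq:E}
\mathcal E(\psi)=\min_{\alpha\in\mathcal A}\av{|\nabla_{A_0+\alpha}\psi|^2-|\psi|^2+|\curl\alpha|^2+\tfrac{\kappa^2}2|\psi|^4}.
\end{equation}
Hence solutions give critical points. Conversely, a critical point satisfies the first equation in \eqref{eq:S}, with Lagrange multiplier $\lambda-1$, and this implies $\operatorname{div}J=0$. The equation for the minimizer in \eqref{eq:E} is then $\curl^*B=J-\av J$, with $B=1+\curl\alpha$. By elliptic regularity $\psi$ and $\alpha$ are smooth.

It remains to see that $\av J=0$. Multiply the first equation by $\overline{\nabla_A\psi}$ and take the real part of the mean. The two components of $\nabla_A$ have commutator $-iB$, so this gives $\av{BJ}=0$. Since $\av{B\curl^*B}=0$ and $\av B=1$, we get $\av J=0$.
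\end{proof}

The spectrum of $-D\cdot D$ on $E$ is $\{1,3,5,\dots\}$. Let $V=\{f_0=0\}$ be the first eigenspace. It has complex dimension $n$, and $f_0$ is coercive in $H^1$ on its $L^2$-orthogonal complement $V^\perp$. \emph{Abrikosov's function} on the projective space $\PP(V)$ is
\[
\beta(z)=\av{|z|^4},\qquad z\in V,\quad\|z\|=1 .
\]
We call a point of $\PP(V)$ \emph{free} if its stabilizer in $\Gamma$ is trivial.

\begin{remark}\label{rem:inv}
Another basis of $\LL$, other eigenvalues of $T_{\omega_1},T_{\omega_2}$, or a rotated lattice lead to equivalent objects. The identification is a composition of a rotation, a change of gauge and a magnetic translation. It preserves $\beta$ and intertwines the magnetic translations up to constant phases.
\end{remark}

\section{Free critical points of Abrikosov's function}\label{sec:3}

The aim of this section is the following result, on which Theorem~\ref{th:1} rests.

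\begin{proposition}\label{prop:key}
Let $n\ge3$ and let $\LL$ have any shape. Every $C^2$ function on $\PP(V)$ that is invariant under $\Gamma$ and $\iota$, and is sufficiently close to $\beta$ in $C^2$, has a free critical point.
\end{proposition}

\subsection{An explicit formula}

We use the expansion introduced in \cite{Ab}. Take $\omega_1=\ell>0$ and $\omega_2=\ell\tau$ with $\tau=\xi+iy$, so that $\ell^2y=2\pi n$. Put
\[
h=2\pi/\ell,\qquad \theta=e^{-h^2/2}=e^{-\pi y/n}.
\]
Expanding in Fourier series in $x_1$, one finds that $V$ consists of the functions
\begin{equation}\label{eq:z}
z(x)=\Big(\frac{nh}{\sqrt\pi}\Big)^{1/2}\sum_{j\in\Z}c_j\,e^{\pi i\xi j^2/n}\,e^{ijhx_1-(x_2+jh)^2/2},\qquad c_{j+n}=c_j .
\end{equation}
With $p_j=|c_j|^2$ we have $\|z\|^2=\sum_{j\in\Z_n}p_j$. The operators $T_{\omega_1/n}$, $T_{\omega_2/n}$ and $\iota$ replace $c_j$ by $e^{2\pi ij/n}c_j$, $c_{j-1}$ and $c_{-j}$ respectively. Integration of $|z|^4$ in $x_1$ selects the quadruples of indices $(j,j+r+s;j+r,j+s)$. The remaining Gaussian integral in $x_2$ equals $\sqrt{\pi/2}\,\theta^{r^2+s^2}$. Therefore $\av{|z|^4}=\sqrt{ny}\,Q$, where
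\begin{equation}\label{eq:Q}
Q=\sum_{r,s\in\Z}\theta^{r^2+s^2}m_{rs},\qquad
m_{rs}=e^{2\pi i\xi rs/n}\sum_{j\in\Z_n}c_jc_{j+r+s}\bar c_{j+r}\bar c_{j+s}.
\end{equation}
Let $P_r=\sum_{j\in\Z_n}p_jp_{j+r}$. Then $m_{r0}=m_{0r}=P_r\ge0$, and $\sum_{r\in\Z_n}P_r=1$ for unit vectors. Pairing the four factors in the three possible ways gives
\begin{equation}\label{eq:m}
|m_{rs}|\le\sum_{j\in\Z_n}|c_jc_{j+r+s}c_{j+r}c_{j+s}|\le\min\big\{P_r,\ P_s,\ \tfrac12(P_{r+s}+P_{r-s})\big\}.
\end{equation}
For $n=1$ the space $\PP(V)$ is a point, and $\beta$ is Abrikosov's constant
\begin{equation}\label{eq:bA}
\beta_A(\tau)=\sqrt y\sum_{r,s\in\Z}e^{-\pi y(r^2+s^2)}e^{2\pi i\xi rs}\le\sqrt y\,\vartheta(e^{-\pi y})^2 .
\end{equation}

\begin{lemma}\label{lem:two}
Let $n=2$. One can identify $\PP(V)$ with the unit sphere of $\R^3$ so that $\Gamma$ acts by the half turns about the coordinate axes and
\[
\beta=\beta_1X_1^2+\beta_2X_2^2+\beta_3X_3^2 .
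\]
The numbers $\beta_i$ are Abrikosov's constants of the three lattices that contain $\LL$ with index $2$. If two of them coincide, then $\LL$ is rhombic.
\end{lemma}

\begin{proof}
Up to phases, the three non-trivial elements of $\Gamma$ act on $(c_0,c_1)$ as the Pauli matrices. Let $X_i$ be their expectation values. Then $\beta$ is a polynomial of degree at most $2$ in $X$, and invariance under the half turns gives the stated form. The poles of each axis are the eigenfunctions of one of these translations. So the $\beta_i$ are $\beta_A(\tau/2)$, $\beta_A((\tau+1)/2)$ and $\beta_A(2\tau)$.

Consider the theta constants
\[
\Theta_2(\tau)=\sum_{k\in\Z} e^{\pi i\tau(k+1/2)^2},\qquad \Theta_3(\tau)=\sum_{k\in\Z} e^{\pi i\tau k^2},\qquad\Theta_4(\tau)=\Theta_3(\tau+1).
\]
Summing over $r+s$ and $r-s$ in \eqref{eq:bA} gives $\beta_A(\tau)=\sqrt y\,(|\Theta_2(2\tau)|^2+|\Theta_3(2\tau)|^2)$. Also $\Theta_3(\tau)=\Theta_3(4\tau)+\Theta_2(4\tau)$ and $\Theta_4(\tau)=\Theta_3(4\tau)-\Theta_2(4\tau)$. Hence the $\beta_i$ are the three numbers
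\[
\sqrt{y/2}\,\big(|\Theta_k(\tau)|^2+|\Theta_l(\tau)|^2\big),\qquad 2\le k<l\le4 .
\]
Let $e_1,e_2,e_3$ be the values of the Weierstrass function of $\LL$ at the half periods. They are distinct, their sum is $0$, and they determine $\LL$. Their mutual distances are proportional to $|\Theta_2|^4,|\Theta_3|^4,|\Theta_4|^4$, see \cite[Chapters XX--XXI]{WW}.

If two of the $\beta_i$ coincide, so do two of these distances. Then a reflection $w\mapsto\zeta^{-2}\bar w$, $|\zeta|=1$, fixes one $e_i$ and exchanges the other two. Consequently $x\mapsto\zeta\bar x$ preserves $\LL$ and acts non-trivially on $\LL/2\LL$. An integer involution of determinant $-1$ is conjugate over $\Z$ either to a diagonal matrix or to the exchange of the two basis vectors. Here the second case occurs, so $\LL$ is rhombic.
\end{proof}

We return to general $n$. A \emph{stripe} is a point of $\PP(V)$ with only one non-zero coefficient $c_j$, $j\in\Z_n$. The $n$ stripes form one $\Gamma$-orbit. They are the fixed points of $T_{\omega_1/n}$. Being isolated fixed points, they are critical for every $\Gamma$-invariant function.

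A point that is not free is fixed by some $t\in\Gamma$ of prime order $q$, with $q\mid n$. There are two possibilities.
\begin{itemize}
\item \emph{First kind}: $t$ is a multiple of $\omega_1/n$. Then $c$ is supported in one residue class modulo $q$.
\item \emph{Second kind}: $t$ is not a multiple of $\omega_1/n$. Then the sequence $p$ has period $n/q$.
\end{itemize}
Let $Q_0$ be the value of $Q$ at the stripes, and put
\[
\nu=1-\sum_{j\in\Z_n}p_j^2,\qquad \eta_0=\vartheta(\theta^{n^2})^2-1,\qquad\eta=\vartheta(\theta^4)^2-1 .
\]
The terms of \eqref{eq:Q} with $n\mid r$ and $n\mid s$ add up to $Q_0(1-\nu)$, and $|Q_0-1|\le\eta_0$. Write
\begin{equation}\label{eq:R}
Q=Q_0(1-\nu)+R .
\end{equation}
At a point of the first kind, $m_{rs}=0$ unless $q$ divides $r$ and $s$. Moreover $P_r\le\nu$ when $n\nmid r$. By \eqref{eq:m}, the absolute values of the monomials in $R$ then add up to at most $(\eta-\eta_0)\nu$. Hence
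\begin{equation}\label{eq:first}
Q\le Q_0-(1-\eta)\nu\qquad\text{at points of the first kind.}
\end{equation}

\subsection{Long cells}

\begin{lemma}\label{lem:long}
Let $n$ be composite and $\theta\le0.42$.
\begin{itemize}
\item[\rm(i)] At points of the second kind, $Q\le\frac12+0.995\,\theta$.
\item[\rm(ii)] A critical point of the first kind with $Q\ge\frac12+0.99\,\theta$ is a stripe. For every $q\mid n$, a stripe is a non-degenerate maximum of $Q$ among the points supported in its residue class modulo $q$.
\item[\rm(iii)] There is a path joining two distinct stripes on which $Q\ge\frac12+0.999\,\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:m}, $Q\le\sum_{d\in\Z}k_dP_d$ with $k_d=\sum_{r+s=d}\theta^{r^2+s^2}$. The sequence $k$ is even and non-increasing in $|d|$, since it is the convolution of two such sequences. The sequence $P$ has period $n/q\ge2$, and its sum over a period is $1/q\le1/2$. By monotonicity, the sum of $k$ over a residue class modulo $n/q$ is at most its sum over the even integers if the class contains $0$. Otherwise it is at most the sum over the odd integers. These two sums are $\vartheta_e^2+\vartheta_o^2$ and $2\vartheta_e\vartheta_o$, where $\vartheta_e$ and $\vartheta_o$ are the sums of $\theta^{r^2}$ over even and odd $r$. Therefore
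\[
Q\le\tfrac12(\vartheta_e^2+\vartheta_o^2)=\tfrac12+\theta\,(2\theta+2\theta^3+2\theta^7+4\theta^9+2\theta^{15}+\cdots).
\]
The bracket increases with $\theta$ and equals $0.9944\ldots$ at $\theta=0.42$.

(ii) Since $n\ge4$ and $\theta\le0.42$, we have $\eta\le0.31\,\theta$ and $\eta_0\le10^{-4}\theta$. Near a stripe, $\nu$ is comparable to the squared distance from it. So the second assertion follows from \eqref{eq:first}.

Let $z$ be a critical point as in the first assertion. By \eqref{eq:first}, $(1-\eta)\nu\le\frac12-0.98\,\theta$, and so $\nu\le\frac12-0.8\,\theta$. The largest of the $p_j$, say $p=p_{j_0}$, thus satisfies
\[
p\ge1-\nu\ge\tfrac12+0.8\,\theta .
\]
Multiply $c_{j_0}$ by a real factor and differentiate $Q/\|z\|^4$ at the value $1$ of this factor. Write $R=\sum R_\gamma$ as a sum of monomials, and let $d_\gamma\in[0,4]$ be the degree of $R_\gamma$ in $(c_{j_0},\bar c_{j_0})$. Criticality gives $4Q_0p^2+\sum d_\gamma R_\gamma=4pQ$, that is, by \eqref{eq:R},
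\[
4pQ_0\,\big(p-(1-\nu)\big)=\sum(4p-d_\gamma)R_\gamma\le4p\,\eta\nu .
\]
Here we used $|4p-d_\gamma|\le4p$. Now $p-(1-\nu)\ge(1-p)(2p-1)$ and $\nu\le2(1-p)$. If $p<1$, we obtain $1.6\,\theta Q_0\le2\eta\le0.62\,\theta$, which is false. So $p=1$.

(iii) Take $c_0=\cos\varphi$ and $c_1=\sin\varphi$, $0\le\varphi\le\pi/2$, with the other coefficients zero. The terms of \eqref{eq:Q} with $rs=0$ are non-negative. Those with $|r|+|s|\le1$ add up to
\[
1-(2-4\theta)\cos^2\varphi\sin^2\varphi\ge\tfrac12+\theta .
\]
A term with $rs\ne0$ vanishes unless $n$ divides $r$ or $s$. So these terms have total absolute value at most $2(\vartheta(\theta^{16})-1)(\vartheta(\theta)-1)<10^{-4}\theta$.
\end{proof}

\subsection{Short cells}

We first give two obstructions to maximality. The proof of the first uses the periodic form of an identity of Carlen \cite{Ca}.

\begin{lemma}\label{lem:max}
Let $z$ be a local maximum of $\beta$ that is fixed by $t\in\Gamma$. Let $t'\in\frac1n\LL$ satisfy $t\wedge t'\notin2\pi\Z$. Then
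\begin{equation}\label{eq:max}
2\av{|z|^2|T_{t'}z|^2}\le\beta(z)\qquad\text{and}\qquad|t'|\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:comm}, $z$ and $\phi=T_{t'}z$ are eigenfunctions of $T_t$ with different eigenvalues. So they are orthogonal. The mean over $\arg a$ of $\beta\big((z+a\phi)/\sqrt{1+|a|^2}\big)$ is
\[
\beta(z)+|a|^2\big(4\av{|z|^2|\phi|^2}-2\beta(z)\big)+O(|a|^4),
\]
which gives the first inequality.

By \eqref{eq:z}, $z$ is $e^{-x_2^2/2}$ times an entire function. Hence $\rho=|z|^2$ satisfies $\rho\Delta\rho-|\nabla\rho|^2=-2\rho^2$, and so $\|\nabla\rho\|^2=\|\rho\|^2=\beta(z)$. Therefore
\[
\av{|z|^2|\phi|^2}=\beta(z)-\tfrac12\|\rho(\cdot+t')-\rho\|^2\ge\big(1-\tfrac12|t'|^2\big)\beta(z),
\]
and the second inequality follows from the first.
\end{proof}

\begin{lemma}\label{lem:stripe}
If $n\ge4$, $y\ge0.85$ and $\theta>0.42$, then $|Q_0-1|\le10^{-4}$ and the stripes are not local maxima of $\beta$.
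\end{lemma}

\begin{proof}
We have $\theta^{n^2}=e^{-\pi ny}<2.4\cdot10^{-5}$, so $\eta_0\le10^{-4}$. Take $c_0=1$ and $c_{\pm1}=ae^{-\pi i\xi/n}$ with $a$ real, and let the other coefficients vanish. No monomial in \eqref{eq:Q} has exactly three indices congruent to $0$. Hence the right side of \eqref{eq:Q} is $Q_0+Ka^2+O(a^3)$ for some $K$.

Only pairs with $r,s\equiv0,\pm1\pmod n$ contribute to $K$, and the coefficient of $a^2$ in each $m_{rs}$ has modulus at most $2$. The pairs with $|r|,|s|\le1$ contribute $8\theta+4\theta^2$. The other pairs with $rs=0$ give non-negative contributions. The remaining pairs have total weight at most $2\sigma(2+\sigma)$, where
\[
\sigma=\sum_{|r|\ge n-1}\theta^{r^2}\le\frac{2e^{-9\pi y/4}}{1-e^{-7\pi y/4}}<0.005 .
\]
Thus $K\ge8\theta+4\theta^2-0.041>4.02>4Q_0$. Dividing by $\|z\|^4=(1+2a^2)^2$, we see that small $a\ne0$ give values larger than $Q_0$.
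\end{proof}

We call the basis \emph{reduced} if $\omega_1$ is a shortest non-zero vector of $\LL$ and $|\xi|\le1/2$. Every lattice has such a basis, and then $y\ge\sqrt3/2$.

\begin{lemma}\label{lem:short}
Let $n$ be composite, let the basis be reduced and let $\theta>0.42$. Then every global maximum point of $\beta$ is free.
\end{lemma}

\begin{proof}
Suppose that a global maximum point $z$ is fixed by an element $t$ of prime order.

\smallskip
\emph{Case 1: $n\ge6$ and $t$ is of the second kind.} Lemma~\ref{lem:max} applies with $t'=\omega_1/n$. If $n\ge8$, then $|t'|^2=2\pi/(ny)<0.91$, a contradiction.

Let $n=6$ and put $W_r=\theta^{r^2}\sum_s\theta^{s^2}m_{rs}$. Up to the factor $\sqrt{ny}$, this is the mean square of the $r$-th Fourier coefficient of $|z|^2$ in $x_1$. So $W_r=W_{-r}\ge0$ and $W_0>0$. By \eqref{eq:m}, $W_r\le\theta^{r^2}W_0$. The first inequality in \eqref{eq:max} reads $2\sum W_r\cos(\pi r/3)\le\sum W_r$. Hence
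\[
W_0\le\sum_{r\ne0}\big(1-2\cos\tfrac{\pi r}3\big)W_r\le\Big(4\theta^4+6\sum_{r\ge3}\theta^{r^2}\Big)W_0 .
\]
Since $\theta\le e^{-\pi\sqrt3/12}<0.636$, the last bracket is less than $0.77$. This is a contradiction.

\smallskip
\emph{Case 2: $n\ge6$ and $t$ is of the first kind.} If $\theta\le e^{-2/5}$, then $\eta<0.99$. As $Q(z)\ge Q_0$, \eqref{eq:first} shows that $z$ is a stripe, against Lemma~\ref{lem:stripe}. If $\theta>e^{-2/5}$, then $\sqrt3/2\le y<2n/(5\pi)$. Since $n$ is composite, this forces $n\ge8$. Lemma~\ref{lem:max} applies with $t'=\omega_2/n$, but
\[
|t'|^2\le\frac{2\pi}n\Big(y+\frac1{4y}\Big)<\frac45+\frac{5\pi^2}{4n^2}<1 .
\]

\smallskip
\emph{Case 3: $n=4$.} By Remark~\ref{rem:inv}, the eigenspace of $T_t$ that contains $z$ is a copy of the space $V$ for the lattice $\LL+\Z t$, which carries two quanta. By Lemma~\ref{lem:two} we may assume that $z$ is a pole. Thus $z$ is an eigenfunction of all the translations of a lattice $\LL'$ that contains $\LL$ with index $4$. Let $\tau'=\xi'+iy'$ be the shape of $\LL'$ in a reduced basis. By maximality and \eqref{eq:bA},
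\[
1.86<2\sqrt y\,Q_0\le\beta(z)\le\sqrt{y'}\,\vartheta(e^{-\pi y'})^2 .
\]
If $y'\le2$, the right side is at most $\sqrt2\,\vartheta(e^{-\pi\sqrt3/2})^2<1.82$. So $y'>2$. Then $\vartheta(e^{-\pi y'})^2<1.0075$, and we get $y'\ge3.93\,y$.

Write a shortest vector of $\LL'$ as $v/4$ with $v\in\LL$, and put $y_v=8\pi/|v|^2=y'/4$. Since $y=8\pi/\ell^2$ and $\ell\le|v|$, we have
\[
0.85\le0.9825\,y\le y_v\le y .
\]
In particular $|v|<2\ell$, so $v$ is the first vector of some positively oriented basis of $\LL$. For this basis the parameters are $y_v\ge0.85$ and $e^{-\pi y_v/4}\ge\theta>0.42$. Moreover $z$ is a stripe for this basis, because it is an eigenfunction of $T_{v/4}$. This contradicts Lemma~\ref{lem:stripe}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Choose a reduced basis. Suppose first that $n$ is an odd prime, and let
\[
V^-=\{z\in V:\ c_{-j}=-c_j\},\qquad\dim V^-=(n-1)/2 .
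\]
A non-zero element of $V^-$ has $c_0=0$ and at least two non-zero coefficients. So it is of neither kind, and every point of $\PP(V^-)$ is free. Since $\PP(V^-)$ is a component of the fixed set of $\iota$, critical points of the restriction of an $\iota$-invariant function to $\PP(V^-)$ are critical on $\PP(V)$. This settles the prime case.

Let $n$ be composite. If $\theta>0.42$, the maximum of $\beta$ over the compact set of non-free points is less than $\max\beta$, by Lemma~\ref{lem:short}. The same holds for every function uniformly close to $\beta$, and its maximum points are free.

Finally let $\theta\le0.42$. Suppose that invariant functions $F_k\to Q$ in $C^2$ have no free critical point. Put $\Lambda=\frac12+0.997\,\theta$. We claim that for large $k$ the only critical points of $F_k$ in $\{F_k\ge\Lambda\}$ are stripes.

Otherwise, along a subsequence, there are critical points $z_k\to z$ that are not stripes, satisfy $F_k(z_k)\ge\Lambda$, and lie in one eigenspace of one translation $t$ of prime order. The limit $z$ is a critical point of $Q$ with $Q(z)\ge\Lambda$. By Lemma~\ref{lem:long}(i), $t$ is of the first kind. By Lemma~\ref{lem:long}(ii), $z$ is a stripe, and it is non-degenerate within this eigenspace. So for large $k$ the restriction of $F_k$ to the projectivized eigenspace has only one critical point in a fixed neighbourhood of $z$. The stripe $z$ is itself critical for $F_k$. Hence $z_k=z$, a contradiction, and the claim is proved.

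By Lemma~\ref{lem:long}(iii), for large $k$ the set $\{F_k\ge\Lambda\}$ contains a path that joins two stripes. By the claim and by invariance, the stripes are exactly the maximum points of $F_k$. Every point of $\{F_k\ge\Lambda\}$ converges to one of them under the upward gradient flow. Their basins are open and disjoint, so no path in this set can join two of them. This contradiction ends the proof.
\end{proof}

\section{Reduction to a finite dimensional problem}

We now show that small solutions of \eqref{eq:S} correspond to critical points of a function to which Proposition~\ref{prop:key} applies. We first solve the equation in the directions normal to $V$, and then compute the resulting function.

\subsection{The normal equation}

Let $Z$ be the unit sphere of $V$. Near $Z$, the sphere $\{\|u\|=1\}$ of $E$ is parametrized by
\[
u=(1-\|w\|^2)^{1/2}z+w,\qquad z\in Z,\quad w\in V^\perp .
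\]
In these coordinates $f_\e(u)=f_0(w)+\e G(\e,u)$.

\begin{lemma}\label{lem:red}
There are a neighbourhood $U$ of $0$ in $V^\perp$ and a number $\e_0>0$ such that, for $|\e|<\e_0$ and $z\in Z$, the equation $\partial_wf_\e=0$ has exactly one solution $w(\e,z)\in U$. It is smooth, and $w(0,z)=0$. Let $u(\e,z)$ be the corresponding point, and define the smooth function $\Phi$ by
\[
f_\e(u(\e,z))=\e\,\Phi(\e,z).
\]
Then $\Phi(\e,\cdot)$ is a function on $\PP(V)$ that is invariant under $\Gamma$ and $\iota$. For $0<\e<\e_0$ the following hold.
\begin{itemize}
\item[\rm(i)] If $z$ is a critical point of $\Phi(\e,\cdot)$, then $\psi=\sqrt\e\,u(\e,z)$ gives a solution of \eqref{eq:S} with
\begin{equation}\label{eq:lambda}
\lambda=1+\partial_\e\big(\e^2\Phi(\e,z)\big).
\end{equation}
\item[\rm(ii)] This solution is irreducible if and only if $z$ is free. Critical points in different $\Gamma$-orbits give solutions that are not related by a translation and a change of gauge.
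\item[\rm(iii)] Every solution $(\psi,\alpha)\in E\times\mathcal A$ of \eqref{eq:S} for which $\e=\|\psi\|^2>0$ and $|\lambda-1|$ are small enough arises in this way.
\end{itemize}
\end{lemma}

\begin{proof}
The form $f_0$ is coercive on $V^\perp$ and $Z$ is compact. So $w$ is given by the implicit function theorem. By uniqueness it is equivariant under phases, $\Gamma$ and $\iota$, and this gives the invariance of $\Phi$.

(i) At $u(\e,z)$ both $\partial_wf_\e$ and $\partial_zf_\e$ vanish, so Lemma~\ref{lem:var} applies. At a solution we have $d\mathcal E=(\lambda-1)\,d\|\psi\|^2$. Along the curve $\e\mapsto\sqrt\e\,u(\e,z)$ we have $\mathcal E=\e^2\Phi$ and $\|\psi\|^2=\e$. This gives \eqref{eq:lambda}.

(ii) If $t$ is a period of the observables, then $T_t\psi\in\C\psi$ by Lemma~\ref{lem:per}. Hence $t\in\frac1n\LL$, and projecting onto $V$ we get $T_tz\in\C z$. Conversely, let $t\in\frac1n\LL$ fix $z$ in $\PP(V)$. Then $T_t\psi\in\C\psi$ by equivariance, and $\alpha(\cdot+t)=\alpha$ by uniqueness of the minimizer in \eqref{eq:E}. If two of our solutions are related by a translation $t$ and a change of gauge, the proof of Lemma~\ref{lem:per} gives $\psi'\in\C\,T_t\psi$. So $t\in\frac1n\LL$ and $z'\in\C\,T_tz$.

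(iii) Put $u=\psi/\sqrt\e$. The first equation in \eqref{eq:S} gives $\|\nabla_Au\|^2\le\lambda$. By the diamagnetic inequality, $u$ is bounded in $L^4$. Testing the second equation with $\alpha$, we get $\|\curl\alpha\|=O(\e)$. Hence $f_0(u)\le\lambda-1+O(\e)$, and the component of $u$ in $V^\perp$ lies in $U$. By Lemma~\ref{lem:var}, $u$ is a critical point of $f_\e$ on the sphere. So $u=u(\e,z)$ with $z$ critical for $\Phi(\e,\cdot)$.
\end{proof}

\subsection{The reduced function}

Since $w=O(\e)$, we have $\Phi(0,z)=G(0,z)$. For $z\in V$ the equation $(D_1+iD_2)z=0$ gives $\im(\bar zDz)=-\frac12\curl^*|z|^2$. So the expression minimized in $G(0,z)$ is $\av{g^2+g|z|^2}$, where $g=\curl a$ is an arbitrary function of mean zero. Its minimum is $-\frac14(\beta(z)-1)$. Therefore
\begin{equation}\label{eq:Phi}
4\Phi(0,z)=(2\kappa^2-1)\beta(z)+1 .
\end{equation}
If $\kappa^2\ne1/2$, it follows that
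\begin{equation}\label{eq:F}
F_\e:=\frac{4\Phi(\e,\cdot)-1}{2\kappa^2-1}\longrightarrow\beta\quad\text{in }C^2(\PP(V))\quad\text{as }\e\to0 .
\end{equation}

If $\kappa^2>1/2$, we can prescribe the field instead of the amplitude. Let $\mu=\kappa^2/b-1>0$ be small, and put
\[
H(\mu,\varrho,z)=\varrho^2\Phi(\mu\varrho,z)-\varrho .
\]
By \eqref{eq:Phi}, $\Phi(0,\cdot)>0$. So the equation $\partial_\varrho H=0$ has a unique smooth solution $\varrho(\mu,z)$ near $1/(2\Phi(0,z))$. The function $H_\mu(z)=H(\mu,\varrho(\mu,z),z)$ has the symmetries of $\Phi$, and $H_0=-1/(4\Phi(0,\cdot))$. Hence
\begin{equation}\label{eq:Ft}
\widetilde F_\mu:=\frac{-1/H_\mu-1}{2\kappa^2-1}\longrightarrow\beta\quad\text{in }C^2(\PP(V))\quad\text{as }\mu\to0 .
\end{equation}
A critical point $z$ of $\widetilde F_\mu$ is critical for $\Phi(\e,\cdot)$ at $\e=\mu\varrho(\mu,z)$. At this point $\partial_\e(\e^2\Phi)=\mu$. By \eqref{eq:lambda}, the corresponding solution has $\lambda=\kappa^2/b$.

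\section{Proof of the main results and multiplicity}

\begin{proof}[Proof of Theorem~\ref{th:1}]
By \eqref{eq:F} and Proposition~\ref{prop:key}, $F_\e$ has a free critical point for every small $\e>0$. Lemma~\ref{lem:red} gives an irreducible solution of \eqref{eq:S} with $\|\psi\|^2=\e$ and $\lambda=1+O(\e)$. We set $b=\kappa^2/\lambda$ and undo the rescaling of Section~\ref{sec:2}. For the last assertion we use \eqref{eq:Ft} in place of \eqref{eq:F}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
For $n\ge3$ we apply Theorem~\ref{th:1}. For $n=1$ the space $\PP(V)$ is a single free point, and Lemma~\ref{lem:red} applies. Let $n=2$. By Lemma~\ref{lem:two}, the non-free points of the sphere $\PP(V)$ are its six poles. They are critical for every $\Gamma$-invariant function.

If $\LL$ is not rhombic, the $\beta_i$ are distinct. Then $\beta$ is a Morse function whose only critical points are the poles. By \eqref{eq:F} the same is true of $F_\e$ for small $\e$. By Lemma~\ref{lem:red}(ii) and (iii), no irreducible solutions bifurcate.

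If $\LL$ is rhombic, let $S$ be the reflection that exchanges two basis vectors of equal length. The map $(\psi,A)\mapsto(\bar\psi\circ S,-SA\circ S)$ preserves the energy and the mean field. Composed with a change of gauge and a magnetic translation, it gives an antilinear isometry of $E$ that preserves $V$ and $f_\e$. This isometry conjugates $T_t$ to a multiple of $T_{St}$. So it induces a symmetry of $F_\e$ that exchanges two pairs of poles. Opposite poles are exchanged by $\Gamma$. Thus $F_\e$ takes at most two values at the six poles.

Suppose that $F_\e$ has no other critical point. Then these values are its maximum and its minimum. So its gradient has exactly six zeros, each of index $1$. This contradicts the Poincar\'e--Hopf theorem on the sphere. Hence $F_\e$ has a free critical point for every small $\e>0$, and Lemma~\ref{lem:red} concludes the proof.
\end{proof}

To count solutions we need the following perturbation result. It is Theorem~6.4 in Chapter~II of \cite{Ch}, in the form stated in \cite[Section~5]{CS}, specialized to tori.

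\begin{theorem}\label{th:chang}
Let $\Sigma$ be a non-degenerate critical manifold of a smooth function $F_0$ on a manifold, and let $\mathcal U$ be a neighbourhood of $\Sigma$. If $\Sigma$ is a torus of dimension $k-1$, then every smooth function sufficiently close to $F_0$ in $C^2(\mathcal U)$ has at least $k$ critical points in $\mathcal U$.
\end{theorem}

We count solutions up to translations and changes of gauge. In part (ii) below the stripes decouple, as the oscillators do in the anti-continuum limit of MacKay and Aubry \cite{MA}.

\begin{theorem}\label{th:3}
In both assertions of Theorem~\ref{th:1}, the number of irreducible solutions is at least
\begin{itemize}
\item[\rm(i)] $(n-1)/2$, if $n$ is an odd prime and $\tau$ is arbitrary;
\item[\rm(ii)] $2^{n-1}-\sum_{q\mid n}2^{n/q}$, if $n\ge3$ and $\im\tau$ exceeds a constant that depends only on $n$.
\end{itemize}
\end{theorem}

\begin{proof}
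Let $F$ be $F_\e$ or $\widetilde F_\mu$. By Lemma~\ref{lem:red}(ii), it is enough to count $\Gamma$-orbits of free critical points of $F$.

(i) The space $\PP(V^-)\simeq\C\PP^{(n-3)/2}$ has Lusternik--Schnirelman category $(n-1)/2$. So it contains at least that many critical points of $F$, and all of them are free. If $z$ and $T_tz$ both lie in $V^-\setminus\{0\}$, applying $\iota$ gives $T_{-t}z=T_tz$. Then $2t=0$ in $\Gamma$, and $t=0$ because $n$ is odd. Hence these points lie in different orbits.

(ii) As $y\to\infty$, \eqref{eq:Q} shows that $Q\to\sum p_j^2$ in $C^2$, uniformly in $\xi$. For a non-empty set $I\subset\Z_n$ let
\[
\Sigma_I=\{p_j=1/|I|\text{ for }j\in I,\quad c_j=0\text{ for }j\notin I\}.
\]
This torus of dimension $|I|-1$ is a critical manifold of $\sum p_j^2$. It is non-degenerate: the Hessian is positive on variations of the moduli inside $I$, it is negative on variations of the $c_j$ with $j\notin I$, and there are no mixed terms.

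Call $I$ admissible if, for every $q\mid n$, it is neither contained in a residue class modulo $q$ nor invariant under the shift by $n/q$. Then all points near $\Sigma_I$ are free. The cyclic group generated by $T_{\omega_1/n}$ acts freely on $\Sigma_I$ by translations, so the quotient is again a torus. We apply Theorem~\ref{th:chang} to $F/\sqrt{ny}$ on the quotient of a small invariant neighbourhood. For $y$ large, and then $\e$ or $\mu$ small, we find $|I|$ critical orbits of this cyclic group near $\Sigma_I$.

The other elements of $\Gamma$ carry $\Sigma_I$ to the tori of the shifts of $I$, and $I$ has exactly $n$ distinct shifts. So there are at least $\frac1n\sum|I|$ free critical $\Gamma$-orbits, where the sum runs over admissible sets. The sum of $|I|$ over all subsets is $n2^{n-1}$. For each $q$, each of the two excluded families contributes $n2^{n/q-1}$. The bound follows.
\end{proof}

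\begin{remark}\label{rem:sd}
If $\kappa^2=1/2$, the function \eqref{eq:Phi} is constant and our argument does not apply. In this case Bradlow \cite{Br} and Wang and Yang \cite{WY} proved that, whenever $0<b<1/2$, any $n$ points of the cell, counted with multiplicity, are the zeros of a lattice solution with $B=\frac12(1-|\Psi|^2)$. Placing all the zeros at one point gives an irreducible solution, and $\av{|\Psi|^2}=1-2b\to0$ as $b\to1/2$. So at the self-dual value irreducible solutions of every type bifurcate from the normal state, including those with $n=2$.
\end{remark}

\end{document}
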